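\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A short proof of perfect divisibility\\ for two classes of bull-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is perfectly divisible if the clique number of each of its nonempty induced subgraphs can be lowered by deleting a set that induces a perfect graph. Chudnovsky and Sivaraman proved that (bull, odd hole)-free graphs and (bull, $P_5$)-free graphs have this property, even with vertex weights. We give a short proof that uses neither the strong perfect graph theorem nor any earlier theorem on bull-free graphs. It shows that each such graph has a perfect induced subgraph meeting all of its inclusion-wise maximal cliques. We also include a short proof that $(P_5,C_5)$-free graphs are $2$-divisible.
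\end{abstract}

\section{Introduction}

We work with finite simple graphs. The subgraph of $G$ induced on $X$ is written $G[X]$, and $\chi$ and $\omega$ stand for the chromatic number and the clique number. We write $P_k$ and $C_k$ for the $k$-vertex path and cycle. By a {\em path in $G$} we always mean an induced path, and it is {\em odd} if its number of edges is odd. An {\em odd hole} is an induced cycle of odd length at least five. A {\em bull} has five vertices $a,u,x,y,z$ and five edges: the triangle $uxy$ and the pendant edges $au$ and $zx$. A graph is {\em $F$-free} if it has no induced copy of $F$. It is {\em perfect} if $\chi=\omega$ holds in all of its induced subgraphs, and {\em minimal imperfect} if it is not perfect but all of its proper induced subgraphs are. {\em Maximal} always means maximal under inclusion.

Following Ho\`ang \cite{H}, we call $G$ {\em perfectly divisible} if each nonempty induced subgraph $H$ has a set $P$ of vertices with $H[P]$ perfect and $\omega(H\setminus P)<\omega(H)$. We call $G$ {\em perfectly weight divisible} if, for all non-negative integer weights on $V(G)$, not all zero, there is a set $P$ such that $G[P]$ is perfect and every clique disjoint from $P$ is lighter than a heaviest clique of $G$. Following Ho\`ang and McDiarmid \cite{HM}, we call $G$ {\em $2$-divisible} if the vertex set of each induced subgraph $H$ with an edge splits into two sets of clique number less than $\omega(H)$. (The zero weighting and edgeless graphs have to be excluded in these definitions, since for them no partition can work.)

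The main theorem of Chudnovsky and Sivaraman \cite[Theorem 3.7]{CS} says that (bull, odd hole)-free graphs and (bull, $P_5$)-free graphs are perfectly weight divisible. Their proof uses the strong perfect graph theorem \cite{CRST}, three decomposition theorems for bull-free graphs from \cite{CSa,CSi}, and a six-step analysis of the vertices around a $C_5$. Shorter arguments have appeared since. Chen and Wang \cite{CW} gave one for the $P_5$-free case, and Chen, Maniya, Wu and Yu \cite{CMWY} gave one for a larger class that covers both cases. Each of these still quotes the strong perfect graph theorem, a decomposition theorem of Chudnovsky and Safra \cite{CSa}, and a reduction to graphs without homogeneous sets, and then examines how a vertex attaches to an odd antihole. Belavadi and Ho\`ang \cite{BH} deduced the $P_5$-free case from a structure theorem, whose proof takes several pages of case analysis.

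The proof below needs none of these results. Its only outside ingredients are two classical lemmas about arbitrary graphs, both with short proofs: the substitution lemma of Lov\'asz \cite{L} and, in the odd-hole-free case only, the even pair lemma of Meyniel \cite{M}. There are three simplifications. First, we never need to know what a minimal imperfect subgraph looks like, so antiholes do not appear. Second, bull-freeness enters through a single observation (Lemma~\ref{BULL}), which also takes the place of the decomposition theorems. Third, we find a perfect induced subgraph that meets all maximal cliques, so the induction carries no weights.

Here is the remaining notation. For a vertex $v$, let $N(v)$ be its set of neighbors, and let $M(v)$ be the set of vertices other than $v$ that are not in $N(v)$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A set $X$ is {\em connected} if $G[X]$ is, and its {\em components} are its maximal connected subsets. A vertex $v\notin X$ is {\em complete} to $X$ if $X\subseteq N(v)$, an {\em anticenter} for $X$ if $X\subseteq M(v)$, and {\em mixed} on $X$ otherwise. A {\em homogeneous set} is a set $X$ with $1<|X|<|V(G)|$ on which no vertex is mixed, and a graph with no homogeneous set is {\em prime}. We record two standard facts.

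\begin{lemma}\label{MIXED}
If $v$ is mixed on a connected set $X$, then there is a path $v-x-y$ with $x,y\in X$.
\end{lemma}

\begin{proof}
The nonempty sets $X\cap N(v)$ and $X\cap M(v)$ partition $X$, so some edge $xy$ joins them.
\end{proof}

\begin{lemma}\label{CLIQUES}
Let $X$ be a homogeneous set of $G$, let $x\in X$, and let $G'=G\setminus(X-x)$. Let $K$ be a maximal clique of $G$. If $K\cap X=\emptyset$, then $K$ is a maximal clique of $G'$. Otherwise $K\cap X$ is a maximal clique of $G[X]$, and $(K\setminus X)+x$ is a maximal clique of $G'$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $K$ meets $X$, then every vertex of $K\setminus X$ is complete to $X$. So both sets are cliques, and a vertex extending the first in $G[X]$, or the second in $G'$, would extend $K$ in $G$.
\end{proof}

Section~2 treats the companion result of \cite{CS} on $2$-divisibility. The main theorem is proved in Section~3, which does not depend on Section~2.

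\section{$(P_5,C_5)$-free graphs are $2$-clique-colorable}

The $2$-divisibility of $(P_5,C_5)$-free graphs also becomes easier when it is stated for maximal cliques. In that form the result is due to Gravier and \v{S}krekovski \cite{GS}. The choice of the vertex $n$ in the following proof is taken from \cite{CS}.

\begin{theorem}\label{TWO}
If $G$ is a connected $(P_5,C_5)$-free graph with at least two vertices, then $V(G)$ splits into two sets, each of which meets every maximal clique.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $X$ is a homogeneous set and $x\in X$, split the connected graph $G\setminus(X-x)$ and put all of $X$ on the side of $x$. This works by Lemma~\ref{CLIQUES}, so assume that $G$ is prime.

Take any vertex $v$, and choose $n\in N(v)$ with as many neighbors in $M(v)$ as possible. No maximal clique lies inside $N(n)$. Hence $N(n)$ and its complement will do, unless some maximal clique $K$ misses $N(n)$. Suppose that it does. Since $K\ne\{n\}$, the vertex $n$ is an anticenter for $K$.

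\medskip
(1) $v$ is mixed on $K$.
\medskip

Let $X$ be the component containing $n$ of the set of anticenters for $K$. A vertex outside $X$ with a neighbor in $X$ is neither in $K$ nor an anticenter for $K$, and so it is mixed on $K$, because $K$ is maximal. If it were also mixed on $X$, the two paths given by Lemma~\ref{MIXED} would form a $P_5$. As $G$ is prime, it follows that $X=\{n\}$. Thus $v$ lies outside $X$ and has a neighbor in $X$, and (1) holds.

\medskip
By (1) there is a path $v-k-k'$ with $k,k'\in K$. The vertex $k'\in M(v)$ is adjacent to $k$ and not to $n$. By the choice of $n$, some $m\in M(v)$ is therefore adjacent to $n$ and not to $k$. Then $\{m,n,v,k,k'\}$ induces a $P_5$ or a $C_5$, which is impossible.
\end{proof}

\begin{corollary}
Graphs with no induced $P_5$ or $C_5$ are $2$-divisible.
\end{corollary}

\begin{proof}
Given an induced subgraph with an edge, place its isolated vertices arbitrarily and apply Theorem~\ref{TWO} to each of its other components.
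\end{proof}

\section{Meeting the maximal cliques of a bull-free graph}

To {\em substitute} a graph $F$ for a vertex $x$ of another graph is to replace $x$ by a copy of $F$, joining every vertex of the copy to every former neighbor of $x$. These are the two results that we quote.

\begin{theorem}\label{LOVASZ}
(Lov\'asz \cite{L}) Substituting a perfect graph for a vertex of a perfect graph gives a perfect graph. In particular, every minimal imperfect graph is prime.
\end{theorem}

\begin{theorem}\label{MEYNIEL}
(Meyniel \cite{M}) In a minimal imperfect graph, every two non-adjacent vertices are the ends of an odd induced path.
\end{theorem}

Note also that a minimal imperfect graph $H$ is connected and not bipartite. Moreover, each vertex $s$ of $H$ has at least $\omega(H)\ge 2$ neighbors in $H$, since otherwise an $\omega(H)$-coloring of $H\setminus s$ would extend to $H$.

The next lemma is the only place where a bull is exhibited. The same configuration is used along holes and antiholes in \cite{CW,CMWY,CS}.

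\begin{lemma}\label{BULL}
Let $au$ be an edge of a bull-free graph, and let $X\subseteq N(u)\cap M(a)$ be connected. Then every vertex $z\in M(a)$ that is mixed on $X$ is adjacent to $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{MIXED} there is a path $z-x-y$ with $x,y\in X$. If $z$ is not adjacent to $u$, then $\{a,u,x,y,z\}$ induces a bull, with triangle $uxy$ and pendant edges $au$ and $zx$.
\end{proof}

We first apply this inside a minimal imperfect subgraph $H$. In the next lemma the vertex $u$ may or may not belong to $H$, and we will need both possibilities. When $H$ is an odd hole or an odd antihole not containing $u$, the first conclusion appears in \cite{CW,CMWY}.

\begin{lemma}\label{STABLE}
Let $H$ be a minimal imperfect induced subgraph of a bull-free graph $G$, and let $au$ be an edge of $G$ with $V(H)-u\subseteq M(a)$. Let $S=N(u)\cap V(H)$, and assume that $S\neq V(H)$. Then $S$ is a stable set. If in addition $G$ is odd-hole-free, then $|S|\le 1$.
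\end{lemma}

\begin{proof}
Let $X$ be a component of $S$. A vertex of $H$ that is mixed on $X$ is different from $u$, so it lies in $M(a)$, and hence in $S$ by Lemma~\ref{BULL}. Since $X$ is a component of $S$, there is no such vertex. But $H$ is prime and $X\ne V(H)$, so $|X|=1$. Thus $S$ is stable.

Suppose that $|S|\ge2$. By Theorem~\ref{MEYNIEL}, $H$ has an odd path with both ends in $S$; let $Q$ be a shortest one. No interior vertex of $Q$ is in $S$, for it would cut $Q$ into two shorter paths, one of them odd. As $S$ is stable, $Q$ has at least three edges. Hence $u$, which is adjacent to both ends of $Q$, is not on $Q$. So $V(Q)+u$ induces an odd hole.
\end{proof}

Next we deal with prime graphs. The statement below is known: the odd-hole-free case was derived from the strong perfect graph theorem in \cite{BM} and in \cite{CS}, and the $P_5$-free case follows from \cite{BH}. Our proof ends by enlarging an imperfect subgraph with an anticenter to a homogeneous set, an idea used in \cite{CSa}. Here that step takes just one more application of Lemma~\ref{BULL}.

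\begin{theorem}\label{PRIME}
If a prime graph $G$ is (bull, odd hole)-free or (bull, $P_5$)-free, then $G[M(v)]$ is perfect for every vertex $v$.
\end{theorem}

\begin{proof}
Suppose that $G[M(v)]$ has a minimal imperfect induced subgraph $H$. Let $A$ be the set of all anticenters for $V(H)$, so that $v\in A$. Let $Z$ be the set of vertices outside $A$ that have a neighbor in $A$. Both $A$ and $Z$ are disjoint from $V(H)$.

\medskip
(1) Every vertex of $Z$ is complete to $V(H)$.
\medskip

Suppose that $u\in Z$ is not, and let $a\in A$ be a neighbor of $u$. The set $S=N(u)\cap V(H)$ is nonempty because $u\notin A$, and it is stable by Lemma~\ref{STABLE}.

Assume first that $G$ is $P_5$-free, and let $D$ be a component of $V(H)\setminus S$. A vertex $s$ of $H$ mixed on $D$ would belong to $S$, and Lemma~\ref{MIXED} would give a path $a-u-s-x-y$ with $x,y\in D$. So there is no such vertex, and $|D|=1$ because $H$ is prime. Thus $V(H)\setminus S$ is stable as well, and $H$ is bipartite, a contradiction.

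Assume next that $G$ is odd-hole-free. By Lemma~\ref{STABLE}, $S$ consists of a single vertex $s$. Then $V(H)-s\subseteq M(u)$, so Lemma~\ref{STABLE} applies again with $(u,s)$ in place of $(a,u)$. It shows that $s$ has at most one neighbor in $H$, a contradiction. Hence (1) holds.

\medskip
Let $Y$ be the set of vertices outside $A\cup Z$ that are complete to $Z$. By (1), $V(H)\subseteq Y$; let $X$ be the component of $Y$ that includes $V(H)$. Since $|X|>1$, $v\notin X$ and $G$ is prime, some vertex $z$ is mixed on $X$. The vertices of $A$ have no neighbors in $X$, and those of $Z$ are complete to $X$, so $z\notin A\cup Z$. Also $z\notin Y$, since $X$ is a component of $Y$. Therefore $z$ has a non-neighbor $u\in Z$. Let $a\in A$ be a neighbor of $u$. Then $X\subseteq N(u)$, and $X+z\subseteq M(a)$ because $X+z$ is disjoint from $A\cup Z$. This contradicts Lemma~\ref{BULL}.
\end{proof}

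As in \cite{CS,H}, we pass from prime graphs to all graphs by substitution. Those papers keep track of the heaviest cliques, whereas we keep track of all maximal cliques.

\begin{theorem}\label{TRANSVERSAL}
If a nonempty graph $G$ is (bull, odd hole)-free or (bull, $P_5$)-free, then some set $P\subseteq V(G)$ induces a perfect graph and meets every maximal clique of $G$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ is prime, take any vertex $v$ and let $P=M(v)+v$. Since $v$ is isolated in $G[P]$, Theorem~\ref{PRIME} shows that $G[P]$ is perfect. A clique that misses $P$ lies in $N(v)$, and so is not maximal.

Otherwise let $X$ be a homogeneous set, and let $x\in X$. Let $P'$ and $P''$ be the sets that the induction hypothesis provides for $G\setminus(X-x)$ and $G[X]$, respectively. Put $P=P'$ if $x\notin P'$, and $P=(P'-x)\cup P''$ if $x\in P'$. Then $G[P]$ is perfect, in the second case by Theorem~\ref{LOVASZ}. Let $K$ be a maximal clique of $G$. If $K$ meets $P'-x$, then it meets $P$. If not, then by Lemma~\ref{CLIQUES} and the choice of $P'$, the clique $K$ meets $X$ and $x\in P'$. By the same lemma $K\cap X$ is a maximal clique of $G[X]$, so it meets $P''\subseteq P$.
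\end{proof}

The theorem of Chudnovsky and Sivaraman follows at once.

\begin{theorem}\label{MAIN}
All (bull, odd hole)-free graphs and all (bull, $P_5$)-free graphs are perfectly weight divisible and perfectly divisible.
\end{theorem}

\begin{proof}
Let $G$ be such a graph, with non-negative weights that are not all zero, and let $U$ be the set of vertices of positive weight. Apply Theorem~\ref{TRANSVERSAL} to $G[U]$ to obtain a set $P$ with $G[P]$ perfect. If a clique $K$ of $G$ misses $P$, then the (possibly empty) clique $K\cap U$ is not maximal in $G[U]$. Extending it by a vertex of $U$ gives a clique heavier than $K$. So $G$ is perfectly weight divisible. Both classes are closed under taking induced subgraphs, so unit weights give perfect divisibility.
\end{proof}

\begin{corollary}
Every graph $G$ in either of these two classes satisfies $\chi(G)\le\binom{\omega(G)+1}{2}$.
\end{corollary}

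\begin{proof}
By Theorem~\ref{MAIN}, we can lower the clique number by deleting a set that can be colored with $\omega(G)$ colors. Repeating this uses at most $\omega(G)+(\omega(G)-1)+\dots+1$ colors.
\end{proof}

\end{document}
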